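\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{definitionstar}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}
\newtheorem{claim}[definition]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def \sm {\setminus}
\def \A {\mathcal{A}}
\def \B {\mathcal{B}}
\def \G {\mathcal{G}}
\def \mH {\mathcal{H}}
\def \P {\mathbb{P}}
\def \ce {\coloneqq}

\title{Bases of Minimum Size for Sets of Bounded Cardinality:\\ the Order of Magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

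\begin{document}
\maketitle

\begin{abstract}
How many sets are needed if every subset of $\{1,2,\ldots,n\}$ with at most $m$ elements is to be a union of two of them? This problem goes back to Erd\H os, and F\"uredi and Katona solved it for $m=4$. We determine the answer up to an absolute constant factor for every even $m$ and every $n\ge m^2$: it is $\Theta\big(\binom nm^{1/2}\big)$, so the counting bound has the right order. More generally, for unions of $k$ sets the answer is $\Theta_k\big(\binom nm^{1/k}\big)$ whenever $k$ divides $m$ and $n\ge m^2$, even if the unions have to be disjoint. When $k$ does not divide $m$, the same holds for $m^2\le n\le e^{cm}$, where $c=c(k)>0$, and an exponential upper limit on $n$ is necessary.

The main step is a random construction of hypergraphs in which every set of $kr$ vertices spans a perfect matching of $r$-sets, with density within a constant factor of the optimum.
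\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,2,\ldots,n\}$ and $\binom{[n]}{r}$ for the family of its $r$-element subsets. An \emph{$r$-graph} on $[n]$ is a subfamily of $\binom{[n]}{r}$, and its members are called \emph{edges}. Constants hidden in the notation $O(\cdot)$ and $\Theta_k(\cdot)$ may depend on $k$, but on nothing else.

\begin{definitionstar}
A family $\G$ of subsets of $[n]$ is a \emph{$(k,m)$-base} if each non-empty subset of $[n]$ with at most $m$ elements is a union of at most $k$ members of $\G$. It is a \emph{$(k,m)$-generator} if these members can always be chosen pairwise disjoint. The smallest sizes of a $(k,m)$-base and of a $(k,m)$-generator on $[n]$ are denoted by $b_k(n,m)$ and $g_k(n,m)$, respectively.
\end{definitionstar}

Each $m$-set is the union of an ordered $k$-tuple of members of a base, with repetitions allowed. This gives the \emph{counting bound}
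\begin{equation}\label{eqn::count}
\binom nm^{1/k}\le b_k(n,m)\le g_k(n,m).
\end{equation}

The study of small bases was initiated by Erd\H os; see~\cite{FK}. F\"uredi and Katona~\cite{FK} answered a question of his by finding $b_2(n,4)$ exactly for all $n\ge 8$. At the other extreme, $m=n$, Frein, L\'ev\^eque and Seb\H o~\cite{FLS} conjectured that it is best to cut $[n]$ into $k$ nearly equal parts and take all subsets of the parts. Ellis and Sudakov~\cite{ES} confirmed this for generators when $n$ is large and either $k=2$ or $k$ divides $n$.

For a general $m$, the simple constructions exceed~\eqref{eqn::count} by an unbounded factor. Take $k=2$ and $m=2r$, with $n$ large. The counting bound asks for a proportion of order $r^{1/4}2^{-r}$ of all $r$-sets. Placing $[n]$ on a circle and taking the $r$-sets that lie in a half-circle uses a proportion of about $r2^{1-r}$, and a uniformly random choice of $r$-sets loses a factor that grows with $n$. To our knowledge, it was not known whether the ratio between $b_2(n,2r)$ and the counting bound can be bounded independently of $r$. We show that it can, and we do so for every number of parts.

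\begin{theorem}\label{thm::main}
For every $k\ge2$ there exist $C,c>0$ with the following property. Let $m\ge1$ and $n\ge m^2$. If $k$ divides $m$, or if $n\le e^{cm}$, then
$$
\binom nm^{1/k}\le b_k(n,m)\le g_k(n,m)\le C\binom nm^{1/k}.
$$
\end{theorem}

In particular, this gives the order of magnitude in Erd\H os's problem for all even $m$ and all $n\ge m^2$. We do not determine the best constant $C$, and we make no claim about $n<m^2$. The theorem is derived from the following result, which deals with sets of a single size.

\begin{theorem}\label{thm::split}
For every $k\ge2$ there exist $\gamma,C_0,r_0>0$ with the following property. Let $r\ge r_0$, let $r_1,\ldots,r_k\in\{r-1,r\}$, and let $n\ge m\ce r_1+\cdots+r_k$. Suppose that the numbers $\tau_1,\ldots,\tau_k$ satisfy
\begin{equation}\label{eqn::tau}
\tau_1\cdots\tau_k=\frac{r_1!\cdots r_k!}{m!}\qquad\text{and}\qquad k^{-r}e^{-\gamma r}\le\tau_t\le k^{-r}e^{\gamma r}\quad\text{for all }t\in[k].
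\end{equation}
Then there are families $\G_t\subseteq\binom{[n]}{r_t}$ with $|\G_t|\le C_0\tau_t\binom n{r_t}$ such that every $m$-subset of $[n]$ is a disjoint union $G_1\cup\cdots\cup G_k$ with $G_t\in\G_t$ for all $t\in[k]$.
\end{theorem}

When all the $r_t$ are equal, we obtain a Tur\'an-type statement.

\begin{corollary}\label{cor::matching}
Let $k\ge2$, $r\ge1$ and $n\ge(kr)^2$. The minimum number of edges of an $r$-graph on $[n]$ in which every set of $kr$ vertices spans a perfect matching is
$$
\Theta_k\left(r^{(k-1)/(2k)}k^{-r}\binom nr\right).
$$
\end{corollary}

We prove Theorem~\ref{thm::split} in Section~\ref{sec::split}. The principle of covering most sets at random and repairing the exceptions on a part of the ground set was used for covering codes by Cooper, Ellis and Kahng~\cite{CEK} and by Krivelevich, Sudakov and Vu~\cite{KSV}, and for Tur\'an systems by Pikhurko~\cite{Pik}. We also use a construction of Frankl and R\"odl~\cite{FR}. Theorem~\ref{thm::main} and Corollary~\ref{cor::matching} are deduced in Section~\ref{sec::main}. Section~\ref{sec::nondiv} shows why $n$ has to be restricted when $k$ does not divide $m$.

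\section{Proof of Theorem~\ref{thm::split}}\label{sec::split}

We first outline the argument. The ground set is divided at random into $2k-1$ zones. To split an $m$-set $S$, we give one zone entirely to the last part $G_k$, and we share each of the other zones between $G_k$ and one other part. The parts $G_1,\ldots,G_{k-1}$ take prescribed numbers of elements from their zones, while $G_k$ takes whatever is left. With these sizes, the densities of the $k$ families multiply to the counting bound, up to a constant factor.

With constant probability, some zone of $S$ cannot be shared. We then give that zone to $G_k$ and try again with fresh random families. As $G_k$ now contains all the elements responsible for the failure, it belongs to a sparser family, and this saving pays for the new attempt. The last attempt is made with the following version of the construction of Frankl and R\"odl~\cite{FR}, which cannot fail. We include its short proof.

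\begin{lemma}\label{lem::FR}
Let $N\ge\beta\ge2$ be integers, let $0<p\le1$, and put $Q\ce\lceil\beta^2/p\rceil$. If $p\binom N\beta\ge N\ln Q+1$, then for every $n$ there is a random $\beta$-graph on $[n]$ such that every $N$-subset of $[n]$ always contains an edge, and each fixed $\beta$-set is an edge with probability at most $3p$.
\end{lemma}

\begin{proof}
Select each $\beta$-subset of $[Q]$ independently with probability $p$. The expected number of $N$-subsets of $[Q]$ containing no selected set is at most $Q^N\exp\big(-p\binom N\beta\big)\le1/e$. By Markov's inequality, the probability of selecting more than $2p\binom Q\beta$ sets is at most $1/2$. Hence, there is a $\beta$-graph $H$ on $[Q]$ with at most $2p\binom Q\beta$ edges that has an edge in every $N$-subset of $[Q]$.

Colour the elements of $[n]$ independently and uniformly with colours from $[Q]$. Declare a $\beta$-set to be an edge if it has a repeated colour, or if its colours form an edge of $H$. This happens with probability at most $\beta^2/(2Q)+2p\le3p$. Every $N$-set contains an edge of the first kind if it has a repeated colour, and one of the second kind otherwise.
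\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm::split}.} We begin with the constants. Let
$$
J\ce2k-1\qquad\text{and}\qquad\gamma\ce\frac1{4J}.
$$
For $y>1/2$, define
$$
h(y)\ce\frac12\ln(2y)+\left(y-\frac12\right)\ln\frac{2y}{2y-1}.
$$
By Stirling's formula, if $y$ is fixed, $N=yr+O(1)$ and $\beta=r/2+O(1)$, then $\ln\binom N\beta=h(y)r+O(\ln r)$. We have $k/J=1/2+1/(2J)$ and
$$
h(k/J)=\frac12\ln\frac{2k}J+\frac{\ln(2k)}{2J}.
$$
Since $\ln(2k)>1$, we can fix $\delta\in(0,1/(2J))$ such that
\begin{equation}\label{eqn::delta}
h(k/J-\delta)>\frac12\ln\frac{2k}J+\frac1{2J}.
\end{equation}
Next, fix a multiple $M$ of $J$ with $2M^{-\delta/(4k)}\le e^{-k}$. These constants depend only on $k$, and from now on $r$ is sufficiently large in terms of $k$. By~\eqref{eqn::tau},
\begin{equation}\label{eqn::taulow}
\tau_t\ge e^{-kr}\quad\text{for all }t\in[k].
\end{equation}

\begin{definitionstar}
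An integer $N$ is \emph{admissible} if $|N-kr/J|\le\delta r$. We denote the least admissible integer by $N_0$.
\end{definitionstar}

We will construct random families $\G_1,\ldots,\G_k$ that split every $m$-set in every outcome, such that each fixed $r_t$-set lies in $\G_t$ with probability $O(\tau_t)$. This suffices. Indeed, the expectation of $\sum_t|\G_t|/\big(\tau_t\binom n{r_t}\big)$ is then $O(1)$, so some outcome satisfies all the required bounds.

Put each element of $[n]$ into one of $M$ \emph{cells}, independently and uniformly at random. Let $u\ce\lfloor\delta r/(2k)\rfloor$.

\begin{definitionstar}
A set is \emph{clumped} if some cell contains at least $u$ of its elements. An $m$-set is \emph{spread} if every cell contains fewer than $ku$ of its elements. A \emph{zoning} is an ordered partition of the $M$ cells into $J$ classes of $M/J$ cells each. For a given zoning, the \emph{zone} $V_z\subseteq[n]$ is the union of the cells in the $z$-th class.
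\end{definitionstar}

We put all clumped $r_t$-sets into $\G_t$. Since $u-1\ge\delta r/(4k)$, a fixed $r_t$-set is clumped with probability at most
\begin{equation}\label{eqn::clump}
\binom{r_t}uM^{1-u}\le\left(2M^{-\delta/(4k)}\right)^r\le e^{-kr}\le\tau_t.
\end{equation}
If an $m$-set is not spread, then we can give $u$ elements of its fullest cell to each of the $k$ parts and distribute the remaining elements so that the parts have sizes $r_1,\ldots,r_k$. All parts are then clumped. So it remains to handle the spread sets.

\begin{observation}\label{obs}
For every spread $m$-set $S$, there is a zoning in which $|S\cap V_z|$ is admissible for all $z\in[J]$.
\end{observation}

\begin{proof}
Order the cells so that they contain $c_1\ge\cdots\ge c_M$ elements of $S$, and let the $z$-th class consist of the cells in positions $z,z+J,z+2J,\ldots$. Then $|S\cap V_z|$ is non-increasing in $z$, and
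$$
|S\cap V_1|-|S\cap V_J|=c_1-(c_J-c_{J+1})-(c_{2J}-c_{2J+1})-\cdots-c_M\le c_1<ku\le\delta r/2.
$$
The average of the numbers $|S\cap V_z|$ is $m/J$, which is within $1$ of $kr/J$. The assertion follows.
\end{proof}

There are at most $J^M$ zonings, and we carry out the construction below for each of them. So fix one zoning. The elements of $[n]$ then fall into the zones $V_1,\ldots,V_J$ independently and uniformly.

For each $j\in[J]$, distribute the $2(k-1)$ indices in $[J]\sm\{j\}$ among the parts $1,\ldots,k-1$, two to each part. Write $o_j(z)$ for the part that receives $z$. If part $t$ receives $z<z'$, then let $\beta_{j,z}\ce\lfloor r_t/2\rfloor$ and $\beta_{j,z'}\ce\lceil r_t/2\rceil$. Also let $\beta_{j,j}\ce0$. The probability that a fixed $r_t$-set has exactly $\beta_{j,z}$ elements in $V_z$ and $\beta_{j,z'}$ elements in $V_{z'}$ is
\begin{equation}\label{eqn::pi}
\pi_t\ce\frac{r_t!}{\lfloor r_t/2\rfloor!\,\lceil r_t/2\rceil!}\,J^{-r_t}.
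\end{equation}
Let $L\ce\lceil\log_2(kr)\rceil$. For $0\le i\le L$ and $t\in[k-1]$, define
$$
p_{i,t}\ce\left(2^{-i}\tau_t/\pi_t\right)^{1/2}.
$$

\begin{claim}\label{clm::room}
Let $0\le i\le L$, let $j\ne z$, and let $t=o_j(z)$. Then $p_{i,t}\le1$ and $\ln(1/p_{i,t})=O(r)$. Moreover, for every admissible $N$,
$$
p_{i,t}\binom N{\beta_{j,z}}\ge e^{r/(4J)}.
$$
\end{claim}

\begin{proof}
We have $\ln\pi_t=r\ln(2/J)+O(\ln r)$ and $2^i\le2kr$. Together with~\eqref{eqn::tau}, this gives
$$
\left|\ln p_{i,t}+\frac r2\ln\frac{2k}J\right|\le\frac{r}{8J}+O(\ln r).
$$
The first two assertions follow, because $\frac12\ln\frac{2k}J\ge\frac1{4k}>\frac1{8J}$. Next, $N\ge N_0=(k/J-\delta)r+O(1)$, so~\eqref{eqn::delta} yields
$$
\ln\binom N{\beta_{j,z}}\ge\frac r2\ln\frac{2k}J+\frac r{2J}.
$$
Therefore, $\ln\big(p_{i,t}\binom N{\beta_{j,z}}\big)\ge r/(2J)-r/(8J)-O(\ln r)\ge r/(4J)$.
\end{proof}

We now choose auxiliary random families $\A(i,j,z)$ and $\B(i,j,z)$ of subsets of $[n]$, for $0\le i\le L+1$ and $j\ne z$. They are independent of each other and of the cells. In their definition, $t=o_j(z)$ and $\beta=\beta_{j,z}$.

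\begin{itemize}
\item Let $i\le L$. Each $\beta$-set belongs to $\B(i,j,z)$ independently with probability $p_{i,t}$. Each set $A$ for which $|A|+\beta$ is admissible belongs to $\A(i,j,z)$ independently with probability
\begin{equation}\label{eqn::q}
\frac{2^i}{p_{i,t}\binom{|A|+\beta}{\beta}},
\end{equation}
and $\A(i,j,z)$ has no other members. By Claim~\ref{clm::room}, the number in~\eqref{eqn::q} is at most $2kre^{-r/(4J)}\le1$.
\item The family $\A(L+1,j,z)$ consists of all subsets of $[n]$. The family $\B(L+1,j,z)$ is the random $\beta$-graph of Lemma~\ref{lem::FR} with $N=N_0$ and $p=p_{0,t}$. The lemma applies by Claim~\ref{clm::room}, since $N_0\ln Q=O(r^2)$.
\end{itemize}

\begin{definitionstar}
Let $Y\subseteq[n]$ have admissible size. We say that $Y$ \emph{splits at $(i,j,z)$} if it is the disjoint union of a member of $\A(i,j,z)$ and a member of $\B(i,j,z)$. We call $Y$ \emph{$(i,z)$-bad} if there is some $j\ne z$ such that $Y$ does not split at $(i,j,z)$. Sets of other sizes are never called bad.
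\end{definitionstar}

\begin{claim}\label{clm::bad}
No set is $(L+1,z)$-bad. For $i\le L$, a fixed set is $(i,z)$-bad with probability at most $J\exp(-2^i)$.
\end{claim}

\begin{proof}
Let $Y$ have admissible size. Since $|Y|\ge N_0$, the set $Y$ contains a member of $\B(L+1,j,z)$ for every $j\ne z$, which proves the first statement.

Let $i\le L$ and $j\ne z$, and write $\beta=\beta_{j,z}$. For a $\beta$-subset $B$ of $Y$, consider the event that $B\in\B(i,j,z)$ and $Y\sm B\in\A(i,j,z)$. By~\eqref{eqn::q}, it has probability $2^i/\binom{|Y|}\beta$. Different sets $B$ have different complements in $Y$, so these $\binom{|Y|}\beta$ events are independent. Thus, $Y$ fails to split at $(i,j,z)$ with probability at most $\exp(-2^i)$. Now sum over $j$.
\end{proof}

For $0\le i\le L+1$ and $j\in[J]$, we define families $\mH_1(i,j),\ldots,\mH_k(i,j)$ as follows.

\begin{itemize}
\item Let $t\le k-1$, and let $z,z'$ be the two indices with $o_j(z)=o_j(z')=t$. The family $\mH_t(i,j)$ consists of the $r_t$-sets $B\subseteq V_z\cup V_{z'}$ with $B\cap V_z\in\B(i,j,z)$ and $B\cap V_{z'}\in\B(i,j,z')$.
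\item The family $\mH_k(i,j)$ consists of the $r_k$-sets $A$ such that $A\cap V_z\in\A(i,j,z)$ for all $z\ne j$ and, in the case $i\ge1$, the set $A\cap V_j$ is $(i-1,j)$-bad.
\end{itemize}

We add all members of all the families $\mH_t(i,j)$ to $\G_t$, for every $t\in[k]$. The next claim, together with Observation~\ref{obs}, shows that all spread sets are split.

\begin{claim}\label{clm::cover}
Let $S$ be an $m$-set such that $|S\cap V_z|$ is admissible for all $z\in[J]$. Then there are $i$ and $j$ such that $S$ is a disjoint union $G_1\cup\cdots\cup G_k$ with $G_t\in\mH_t(i,j)$ for all $t\in[k]$.
\end{claim}

\begin{proof}
Write $S_z\ce S\cap V_z$. Call a pair $(i,j)$ with $0\le i\le L+1$ \emph{open} if $i=0$ or $S_j$ is $(i-1,j)$-bad. Choose an open pair $(i,j)$ with $i$ as large as possible. We claim that $S_z$ splits at $(i,j,z)$ for every $z\ne j$. Otherwise, $S_z$ is $(i,z)$-bad, so $i\le L$ by Claim~\ref{clm::bad}, and the pair $(i+1,z)$ is open. This contradicts the choice of $i$.

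For each $z\ne j$, write $S_z$ as a disjoint union of $A_z\in\A(i,j,z)$ and $B_z\in\B(i,j,z)$. For $t\le k-1$, let $G_t$ be the union of the two sets $B_z$ with $o_j(z)=t$. Then $G_t\in\mH_t(i,j)$. The remaining set $G_k\ce S\sm(G_1\cup\cdots\cup G_{k-1})$ has $r_k$ elements. It meets $V_z$ in $A_z$ for $z\ne j$, and it meets $V_j$ in $S_j$. As $(i,j)$ is open, $G_k\in\mH_k(i,j)$.
\end{proof}

Two more claims bound the densities of the new families.

\begin{claim}\label{clm::first}
For $t\le k-1$, $j\in[J]$ and every fixed $r_t$-set $B$, we have $\sum_{i=0}^{L+1}\P\big(B\in\mH_t(i,j)\big)\le11\tau_t$.
\end{claim}

\begin{proof}
For $i\le L$, the probability equals $\pi_tp_{i,t}^2=2^{-i}\tau_t$. For $i=L+1$, it is at most $\pi_t(3p_{0,t})^2=9\tau_t$ by Lemma~\ref{lem::FR}.
\end{proof}

\begin{claim}\label{clm::last}
For $j\in[J]$ and every fixed $r_k$-set $A$, we have $\sum_{i=0}^{L+1}\P\big(A\in\mH_k(i,j)\big)=O(\tau_k)$.
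\end{claim}

\begin{proof}
Let $\varepsilon_0\ce1$, and let $\varepsilon_i\ce J\exp(-2^{i-1})$ for $i\ge1$. The auxiliary families are independent of the cells, so Claim~\ref{clm::bad} and~\eqref{eqn::taulow} give
$$
\P\big(A\in\mH_k(L+1,j)\big)\le\varepsilon_{L+1}\le Je^{-kr}\le J\tau_k.
$$

Now let $i\le L$, and abbreviate $\beta_z=\beta_{j,z}$. Condition on the cells, and put $\alpha_z\ce|A\cap V_z|$. Whether $A\cap V_j$ is $(i-1,j)$-bad depends only on the auxiliary families with first index $i-1$. Hence, by~\eqref{eqn::q}, Claim~\ref{clm::bad} and independence, the conditional probability of $A\in\mH_k(i,j)$ is at most
$$
\varepsilon_i\cdot\frac{2^{i(J-1)}}{\prod_{t<k}p_{i,t}^2}\cdot\prod_{z=1}^J\binom{\alpha_z+\beta_z}{\beta_z}^{-1}
=\varepsilon_i\,2^{3i(k-1)}\prod_{t<k}\frac{\pi_t}{\tau_t}\cdot\prod_{z=1}^J\frac{\alpha_z!\,\beta_z!}{(\alpha_z+\beta_z)!}.
$$
Here the factor with $z=j$ equals $1$, since $\beta_j=0$. A given vector $\alpha=(\alpha_1,\ldots,\alpha_J)$ with sum $r_k$ occurs with probability $r_k!\,J^{-r_k}/\prod_z\alpha_z!$. Also, by~\eqref{eqn::pi},
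$$
\prod_{t<k}\pi_t=\frac{r_1!\cdots r_{k-1}!}{\prod_z\beta_z!}\,J^{-(m-r_k)}.
$$
Averaging over $\alpha$, we find that the factors $\alpha_z!$ and $\beta_z!$ cancel, and
$$
\P\big(A\in\mH_k(i,j)\big)\le\varepsilon_i\,2^{3i(k-1)}\cdot\frac{r_1!\cdots r_k!}{m!\,\tau_1\cdots\tau_{k-1}}\cdot\sum_\alpha\frac{m!\,J^{-m}}{\prod_z(\alpha_z+\beta_z)!}.
$$
The middle factor equals $\tau_k$ by~\eqref{eqn::tau}. The vectors $\alpha+\beta$ are distinct and have sum $m$, so the last sum is at most $1$ by the multinomial theorem. Finally, the series $\sum_{i\ge0}\varepsilon_i2^{3i(k-1)}$ converges, and its sum depends only on $k$.
\end{proof}

Sum the bounds of Claims~\ref{clm::first} and~\ref{clm::last} over the $J$ values of $j$ and the at most $J^M$ zonings, and add~\eqref{eqn::clump}. This shows that each fixed $r_t$-set lies in $\G_t$ with probability $O(\tau_t)$, as required. \qed

\section{Proof of Theorem~\ref{thm::main}}\label{sec::main}

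The first two inequalities of the theorem are~\eqref{eqn::count}, so only the upper bound needs a proof. Take $\gamma$, $C_0$ and $r_0$ from Theorem~\ref{thm::split}, and let $c\ce\gamma/(2k)$. Assume that $n\ge m^2$, and that $k$ divides $m$ or $n\le e^{cm}$. Put
$$
n'\ce n+k-1,\qquad I\ce\{\ell\in[m]:k\text{ divides }\ell\}\cup\{m\},\qquad X_\ell\ce\left(\frac{(n')^\ell}{\ell!}\right)^{1/k}.
$$

\begin{claim}\label{clm::layer}
For every $\ell\in I$, there is a family of $O(X_\ell)$ subsets of $[n']$ such that each $\ell$-subset of $[n']$ is a disjoint union of at most $k$ of its members.
\end{claim}

\begin{proof}
Let $r\ce\lceil\ell/k\rceil$, and write $\ell=r_1+\cdots+r_k$ with $r_t\in\{r-1,r\}$. Define
$$
\tau_t\ce X_\ell\cdot\frac{r_t!}{(n')^{r_t}}.
$$
Then $\tau_1\cdots\tau_k=r_1!\cdots r_k!/\ell!$. By Stirling's formula, the geometric mean of the $\tau_t$ is $k^{-r}e^{O(\ln(r+1))}$. If $k$ divides $\ell$, then all the $\tau_t$ are equal. Otherwise, $\ell=m$ and $n\le e^{cm}$, so any two of the $\tau_t$ are within a factor $n'/r\le ke^{ckr}=ke^{\gamma r/2}$ of each other.

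In both cases, there is a constant $r^*\ge r_0$, depending only on $k$, such that~\eqref{eqn::tau} holds with $\ell$ in place of $m$ whenever $r\ge r^*$. For such $r$, Theorem~\ref{thm::split} on the ground set $[n']$ provides $k$ families, each of size at most $C_0\tau_t(n')^{r_t}/r_t!=C_0X_\ell$. We take their union.

Suppose that $r<r^*$. If $k$ divides $\ell$, then take all $r$-subsets of $[n']$. Their number is at most $(n')^r=(\ell!)^{1/k}X_\ell=O(X_\ell)$. If $k$ does not divide $\ell$, then $n\le e^{ckr^*}=O(1)$. In this case, take all $\ell$-subsets of $[n']$, and note that $X_\ell\ge1$.
\end{proof}

Take the union of the families given by Claim~\ref{clm::layer} over all $\ell\in I$, and replace each member by its intersection with $[n]$. Call the result $\G$. A non-empty set $S\subseteq[n]$ with $|S|\le m$ can be enlarged, by at most $k-1$ elements of $[n']\sm[n]$, to a set whose size belongs to $I$. Splitting the enlarged set and deleting the new elements again, we write $S$ as a disjoint union of at most $k$ members of $\G$. Hence, $\G$ is a $(k,m)$-generator.

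Since $n'\ge m^2+1\ge2m$, we have $X_{\ell+1}\ge2^{1/k}X_\ell$ for all $\ell<m$. Thus, $|\G|=O(X_m)$. The assumption $n\ge m^2$ also gives $(n')^m\le e^kn^m$ and
\begin{equation}\label{eqn::binom}
\binom nm=\frac{n^m}{m!}\prod_{i=0}^{m-1}\left(1-\frac in\right)\ge\frac{n^m}{m!}\left(1-\frac{m^2}{2n}\right)\ge\frac{n^m}{2\,m!}.
\end{equation}
Therefore, $X_m^k\le2e^k\binom nm$, and so $|\G|=O\big(\binom nm^{1/k}\big)$. \qed

\medskip

\noindent\textbf{Proof of Corollary~\ref{cor::matching}.} Let
$$
\tau\ce\left(\frac{r!^k}{(kr)!}\right)^{1/k}=\Theta_k\left(r^{(k-1)/(2k)}k^{-r}\right).
$$
An $r$-graph with the stated property has at least $\binom n{kr}^{1/k}$ edges. By~\eqref{eqn::binom} with $m=kr$, this is at least $2^{-1/k}\tau n^r/r!\ge2^{-1/k}\tau\binom nr$. For the upper bound, if $r$ is large, apply Theorem~\ref{thm::split} with $r_t=r$ and $\tau_t=\tau$ for all $t$, and take $\G_1\cup\cdots\cup\G_k$. If $r$ is bounded, take the complete $r$-graph. \qed

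\section{The Case when $k$ Does Not Divide $m$}\label{sec::nondiv}

In this case, Theorem~\ref{thm::main} requires $n\le e^{cm}$. Apart from the value of $c$, this condition cannot be relaxed: the next proposition shows that $b_k(n,m)/\binom nm^{1/k}$ tends to infinity whenever $n/(me^m)$ does.

\begin{proposition}
If $k$ does not divide $m$ and $n\ge m$, then
$$
b_k(n,m)\ge\left(\frac n{me^m}\right)^{1/k}\binom nm^{1/k}.
$$
\end{proposition}

\begin{proof}
Let $r\ce\lceil m/k\rceil$, so that $r\ge(m+1)/k$. Each $m$-set contains a member of the base with at least $r$ elements, and such a member lies in at most $\binom{n-r}{m-r}$ sets of size $m$. Hence,
$$
b_k(n,m)\ge\binom nm\Big/\binom{n-r}{m-r}=\binom nr\Big/\binom mr\ge\left(\frac nm\right)^{(m+1)/k}.
$$
It remains to use $\binom nm\le(en/m)^m$.
\end{proof}

For $k=2$ and fixed odd $m=2r-1$, the problem becomes Tur\'an's problem as $n$ grows. Let $T(n,m,r)$ be the minimum number of edges of an $r$-graph on $[n]$ that has an edge inside every $m$-set. Replacing each member of size at least $r$ in a $(2,m)$-base by one of its $r$-subsets gives such an $r$-graph. Conversely, such an $r$-graph, together with all sets of size less than $r$, is a $(2,m)$-generator. Thus,
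$$
T(n,m,r)\le b_2(n,m)\le g_2(n,m)\le T(n,m,r)+\sum_{i<r}\binom ni.
$$
The asymptotic value of $T(n,5,3)$ is already the subject of a well-known conjecture of Tur\'an. Our construction does not apply in this range. It relies on every part coming from an exponentially sparse family, whereas here the smaller part is unrestricted.

\end{document}
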